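\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Hol{{\sf Hol}}
\newcommand{\epi}{\twoheadrightarrow}

\begin{document}

\title{On cohomologically discrete completions and the growth of ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\hat G_R$ be the $R$-completion of a finitely generated group $G$. Ivanov proved that it is cohomologically discrete if $G$ is solvable of finite Pr\"ufer rank. We prove a quantitative converse for arbitrary groups, in every degree. If $R\in\{\ZZ,\ZZ/p\}$ and $H_j(\hat G_R,\ZZ/p)$ is countable for $j\le n$, then $\dim H_1(U,\ZZ/p)\le |G:U|^{1/n+o(1)}$ for normal subgroups $U$ of $p$-power index. The exponent $1/n$ is optimal. Together with a rational counterpart, this gives the exact range of Ivanov's theorem among finitely generated solvable groups, for all three of his pairs of coefficients.
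\end{abstract}

\maketitle

\section*{Introduction}

We fix a prime $p$ and a pair
$$(R,K)\in\{\,(\ZZ,\ZZ/p),\ (\ZZ/p,\ZZ/p),\ (\QQ,\QQ)\,\}.$$
Let $G$ be a finitely generated group with lower $R$-central series $\gamma_i^RG$. Put $G_i=G/\gamma_i^RG$, replaced by its Malcev completion if $R=\QQ$, and $\hat G_R=\varprojlim G_i$. Homology and cohomology are those of abstract groups unless they are called continuous. Finite sets count as countable.

Bousfield's problem \cite{Bousfield77} concerns the map
\begin{equation}\label{eq_map}
H_n(G,K)\longrightarrow H_n(\hat G_R,K).
\end{equation}
For $R=K$ and $n=2$ it is onto exactly when $G$ is $HK${\bf -good}, that is, when $\hat G_K$ is the $HK$-localization of $G$. Ivanov \cite{Ivanov} calls $\hat G_R$ {\bf $n$-cohomologically discrete} over $K$ if
$$\varinjlim H^j(G_i,K)\longrightarrow H^j(\hat G_R,K)$$
is an isomorphism for $j\le n$, and {\bf cohomologically discrete} if this holds for all $n$. He proves that if $G$ is solvable of finite Pr\"ufer rank, then $\hat G_R$ is cohomologically discrete over $K$ and \eqref{eq_map} is onto for $n=2$. He also asks for a description of the groups of type $F_n$ for which \eqref{eq_map} is onto. For pro-$p$ groups, the problem of cohomological discreteness goes back to Mislin, who proved it for poly-$\ZZ_p$-by-finite groups \cite[Question 1, Th.~2.10]{FKRS}.

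Most other work deals with low degrees. The map \eqref{eq_map} is onto in degree two for finitely presented metabelian groups \cite{IM16}. A finitely generated pro-$p$ group that is not finitely presented is not $2$-cohomologically discrete \cite[Th.~A]{FKRS}. Improving on \cite{Bousfield92}, Ivanov and Mikhailov showed that $H_2(\hat F_K,K)$ is uncountable for a noncyclic free group $F$ \cite{IM18,IM19}; see \cite{BF} for groups with a free quotient. Integral localizations of polycyclic groups are studied in \cite{IoM}.

The groups $H_j(G,K)$ and $\varinjlim H^j(G_i,K)$ are countable. So $H_j(\hat G_R,K)$ is countable for $j\le n$ if $\hat G_R$ is $n$-cohomologically discrete, and also if \eqref{eq_map} is onto in degrees at most $n$. Our first goal is to show that this countability alone restricts the rank. No solvability is assumed.

\medskip
{\bf Theorem A.} {\it Let $G$ be a finitely generated group, $R\in\{\ZZ,\ZZ/p\}$ and $n\ge1$. If $H_j(\hat G_R,\ZZ/p)$ is countable for $j\le n$, then there is a constant $C$ such that
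$$\dim H_1(U,\ZZ/p)\ \le\ |G:U|^{1/n}\,\bigl(2+\log_p|G:U|\bigr)^C$$
for every normal subgroup $U$ of $p$-power index. For all $p$ and $n$ the exponent $1/n$ is optimal.}
\medskip

See Theorem \ref{theorem_growth}, which also covers all finitely generated pro-$p$ groups, and Proposition \ref{prop_sharp}. For $n=2$ we obtain an obstruction in Bousfield's problem: in an $H\ZZ/p$-good group these ranks are at most $|G:U|^{1/2+o(1)}$. In a noncyclic free group they grow linearly, so this includes the theorem of \cite{IM18}.

Theorem A and its rational counterpart imply that a closed normal subgroup of $\hat G_K$ with a $d$-dimensional quotient of finite rank is finitely generated, provided the homology is countable in degrees at most $d+1$ (Proposition \ref{prop_normal}). Here and below a prounipotent group over $\QQ$ is said to have finite rank if it is finite dimensional. This leads to our second goal, the final form of Ivanov's theorem for solvable groups.

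\medskip
{\bf Theorem B.} {\it For a finitely generated solvable group $G$ the following are equivalent.
\begin{enumerate}
\item $\hat G_R$ is cohomologically discrete over $K$.
\item $H_n(\hat G_R,K)$ is countable for all $n$.
\item $\hat G_K$ has finite rank.
\end{enumerate}
If they hold, then \eqref{eq_map} is onto for $n=2$ and $G$ is $HK$-good.}
\medskip

The last statement does not extend to $n=3$, even for polycyclic groups (Proposition \ref{prop_three}). The implication $(3)\Rightarrow(1)$ is a mild extension of the results of Ivanov and Mislin; the substance of the theorem is $(2)\Rightarrow(3)$. For torsion-free solvable pro-$p$ groups, $(1)\Rightarrow(3)$ also follows from the theorem on groups of type $FP_\infty$ stated by Corob Cook \cite{CC}. We do not use that theorem.

We do not know whether solvability can be removed from Theorem B. Theorem A says nothing about nonsolvable groups whose ranks grow slowly, such as congruence subgroups of ${\rm SL}_m(\ZZ_p)$ or ${\rm SL}_m(\ZZ/p[[t]])$.

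The proof starts from the observation that countable homology yields a measurable chain homotopy on the bar complex. Applied to a cup power, the homotopy gives an identity between tensors. On a large set of simplices the tensor factors of this identity can be evaluated at different simplices, and this forces tensor powers of abelian sections to have small coinvariants. Tensor products of power series modules and Baire category arguments are already central to \cite{IM18}. We also borrow an argument of Khukhro, Klyachko, Makarenko and Melnikova \cite{KKMM}, and the Cauchy--Schwarz inequality for boxes \cite{Gowers}.

Section \ref{sec_tensor} contains linear algebra, and Section \ref{sec_countable} contains the identity just described. Theorems A and B are proved in Sections \ref{sec_modp} and \ref{sec_completions}. Section \ref{sec_examples} gives the examples.

\section{Lemmas about tensor powers}\label{sec_tensor}

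Modules are vector spaces over $K$ with an action of a group $E$. Tensor products are taken over $K$ and are not completed, $E$ acts on them diagonally, and $M_E$ denotes the coinvariants of $M$. The first lemma and its proof are the linear version of \cite{KKMM}.

\begin{Lemma}\label{lemma_invariant}
Let $A$ be a finite dimensional module and $U_0\subseteq A$ a subspace of codimension at most $c$ such that $U_0^{\otimes w}$ has zero image in $(A^{\otimes w})_E$. Then some submodule of codimension at most $w(c+1)^{2^w}$ has the same property.
\end{Lemma}
\begin{proof}
Suppose that $U_{j-1}$ is defined and has codimension $c_{j-1}$. The submodule $W_j$ that it generates is a sum of at most $c_{j-1}+1$ translates $eU_{j-1}$. Let $U_j$ be the intersection of these translates. Then $c_j+1\le(c_{j-1}+1)^2$.

We claim that $W_1\otimes\dots\otimes W_j\otimes U_j^{\otimes(w-j)}$ has zero image. Indeed, by induction and translation, so does
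$$W_1\otimes\dots\otimes W_{j-1}\otimes eU_{j-1}\otimes U_j^{\otimes(w-j)}$$
for each chosen $e$, and we take the sum over $e$. The required submodule is $W_1\cap\dots\cap W_w$.
\end{proof}

\begin{Lemma}\label{lemma_filtration}
Let $A_0$ be a common submodule of $A_1,\dots,A_w$ such that each $A_s/A_0$ is a nilpotent module of dimension at most $c$. If $A_0^{\otimes w}$ has zero image in $(A_1\otimes\dots\otimes A_w)_E$, then
$$\dim(A_1\otimes\dots\otimes A_w)_E\le c\sum_{s=1}^w\dim\bigl(A_0^{\otimes(s-1)}\otimes A_{s+1}\otimes\dots\otimes A_w\bigr)_E.$$
\end{Lemma}
\begin{proof}
The quotient of $A_1\otimes\dots\otimes A_w$ by $A_0^{\otimes w}$ has the same coinvariants. It is filtered with factors $A_0^{\otimes(s-1)}\otimes(A_s/A_0)\otimes A_{s+1}\otimes\dots\otimes A_w$. Filter each $A_s/A_0$ with trivial one-dimensional factors and use right exactness of coinvariants.
\end{proof}

\section{Groups with countable homology}\label{sec_countable}

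In this section $w\geq1$, and $\Gamma$ is a Polish group such that $H_j(\Gamma,K)$ is countable for $j\le w$.

\subsection{Measurable homotopies}

A subset of a Polish space is called {\bf measurable} if it belongs to the smallest $\sigma$-algebra that contains the Borel sets and is closed under the Souslin operation. Such sets have the Baire property and are measurable for every Borel probability measure \cite[\S29]{Kechris}. Measurable maps are closed under composition, since preimages commute with the Souslin operation. By the Jankov--von Neumann theorem \cite[18.1]{Kechris}, a Borel subset of a product of Polish spaces admits a measurable section over its projection.

Let $X_j$ be the quotient of $\Gamma^{j+1}$ by left translations, and let $[x]\in X_j$ be the class of $x=(x_0,\dots,x_j)$. The {\bf vertices} of a simplex $\sigma\in X_j$ are the coordinates of its representative with $x_0=1$. Thus $X_j\cong\Gamma^j$ is Polish. The face map $d_i$ omits $x_i$, and the complex $K[X_\bullet]$ with $\partial=\sum(-1)^id_i$ computes $H_*(\Gamma,K)$. A {\bf list} is a point of the Polish space $\bigsqcup_l(K\times X_j)^l$. A list $(\lambda_r,\tau_r)_r$ represents the chain $\sum\lambda_r\tau_r$.

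For $j\le w$ choose a complement $Z_j$ of the boundaries in the space of $j$-cycles. It is countable, and we give it the discrete topology.

\begin{Lemma}\label{lemma_homotopy}
For $j\le w$ there are measurable maps assigning to $\sigma\in X_j$ a list $h\sigma$ of $(j+1)$-simplices and an element $\rho\sigma\in Z_j$ such that, after linear extension,
\begin{equation}\label{eq_homotopy}
\sigma=h\partial\sigma+\partial h\sigma+\rho\sigma .
\end{equation}
\end{Lemma}
\begin{proof}
We use induction on $j$, with $h=0$ and $\rho=0$ in degree $-1$. Let $\sigma\in X_j$. The identity in degree $j-1$ gives $\partial\sigma=\partial h\partial\sigma+\rho\partial\sigma$. So $\rho\partial\sigma$ is a boundary lying in $Z_{j-1}$, and it vanishes. Hence $\sigma-h\partial\sigma$ is a cycle, represented by a list that depends measurably on $\sigma$.

For lists $z,c$ and $\rho\in Z_j$ the equation $z=\partial c+\rho$ is a Borel condition, because it depends only on the coefficients and on which simplices coincide. It has a solution whenever $z$ is a cycle. Choose a measurable solution and substitute $z=\sigma-h\partial\sigma$.
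\end{proof}

Fix such maps. The {\bf type} of $\sigma\in X_w$ consists of the chain $\rho\sigma$ and the sequences of coefficients of the lists $h\sigma,hd_0\sigma,\dots,hd_w\sigma$. There are countably many types, and the simplices of each type form a measurable set.

\subsection{Colours of simplices}

Let $\pi:\Gamma\epi E$ be a continuous epimorphism of Polish groups, and let $A$ be an open normal subgroup of $E$ that is a vector space over $K$. The group $B=E/A$ is countable. Let $\bar x$ denote the image in $B$ of $x\in\Gamma$. Choose a set-theoretic section $\ell:B\to E$ with $\ell(1)=1$, and define a continuous map $a:\Gamma\to A$ by $\pi(x)=a(x)\ell(\bar x)$. Writing $A$ additively, we have
\begin{equation}\label{eq_factor_set}
a(gx)=a(g)+\bar g\,a(x)+f(\bar g,\bar x),
\end{equation}
where $f$ is the factor set of $\ell$. In particular, $a(gx)=\pi(g)+a(x)$ if $\bar g=1$.

Put
$$\tilde\xi(x_0,\dots,x_w)=\bigotimes_{s=1}^w\bigl(a(x_s)-a(x_{s-1})\bigr)\in A^{\otimes w}.$$
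This is a cup product of coboundaries in the complex of all functions on the powers of $\Gamma$, so $\sum_i(-1)^i\tilde\xi(d_iy)=0$ for $y\in\Gamma^{w+2}$. Let $\xi(\sigma)$ be the value of $\tilde\xi$ at the vertices of $\sigma\in X_w$, and extend $\xi$ linearly. Denote the $s$th tensor factor of $\xi(\sigma)$ by $a_s(\sigma)$.

Let $\tau\in X_{w+1}$ have vertices $y=(1,y_1,\dots,y_{w+1})$. Only the face $d_0y$ has to be renormalised, so $\xi(\partial\tau)=\tilde\xi(y_1^{-1}d_0y)-\tilde\xi(d_0y)$. By \eqref{eq_factor_set},
\begin{equation}\label{eq_boundary}
\xi(\partial\tau)=\bigotimes_{s=1}^w(bv_s+e_s)-\bigotimes_{s=1}^wv_s,
\end{equation}
where $v_s=a(y_{s+1})-a(y_s)$, and where $b=\bar y_1^{-1}$ and $e_s=f(b,\bar y_{s+1})-f(b,\bar y_s)$ depend only on the images of the vertices in $B$.

Applying $\xi$ to \eqref{eq_homotopy}, we obtain
\begin{equation}\label{eq_identity}
\xi(\sigma)-\sum_{i=0}^w(-1)^i\xi(hd_i\sigma)-\xi(\partial h\sigma)-\xi(\rho\sigma)=0.
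\end{equation}
Expand the lists, using \eqref{eq_boundary} for the simplices of $h\sigma$. On the simplices of a fixed type this identity takes the form
\begin{equation}\label{eq_pure}
\sum_\nu\kappa_\nu\,u_{\nu,1}(\sigma)\otimes\dots\otimes u_{\nu,w}(\sigma)=0 .
\end{equation}
Here the $u_{\nu,s}$ are measurable maps to $A$. The finite set of indices $\nu$ and the scalars $\kappa_\nu$ depend only on the type, and not on $E$ or $A$.

The {\bf colour} of $\sigma$ consists of
\begin{itemize}
\item its type;
\item the images in $B$ of the vertices of $\sigma$ and of the simplices in $h\sigma$;
\item the space of $K$-linear relations between the vectors $u_{\nu,s}(\sigma)$.
\end{itemize}
There are countably many colours, and each colour class is measurable. If $K$ and $B$ are finite, then
\begin{equation}\label{eq_colours}
\text{the number of colours of a given type is at most }c_1|B|^{c_2},
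\end{equation}
where $c_1,c_2$ depend only on the type.

Let $S\subseteq X_w$ be a colour class and $\tilde S\subseteq\Gamma^{w+1}$ its preimage. Write $x\sim y$ if $x$ and $y$ are joined by a finite path in $\tilde S$, each step of which changes one coordinate. This equivalence relation is invariant under left translations. Hence, for $x\in\tilde S$,
$$\Hol(x)=\{g\in\Gamma\mid gx\sim x\}$$
is a subgroup, and it depends only on the equivalence class of $x$. The elements $\bar x_0^{-1}\bar x_i$ are constant on $\tilde S$, and a step fixes at least one coordinate. So a step changes none of the $\bar x_i$. Therefore $\pi(\Hol(x))\subseteq A$.

\begin{Proposition}\label{prop_polarisation}
If $x\in\tilde S$ and $g_1,\dots,g_w\in\Hol(x)$, then $\pi(g_1)\otimes\dots\otimes\pi(g_w)$ vanishes in $(A^{\otimes w})_E$.
\end{Proposition}
\begin{proof}
Translating $x$ conjugates $\Hol(x)$, so we may assume that $x_0=1$.

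Let $\sigma_1,\dots,\sigma_w\in S$. The families $(u_{\nu,t}(\sigma_s))_{\nu,t}$ satisfy the same linear relations for all $s$. Hence there are linear maps $\phi_s:A\to A$ with $\phi_s(u_{\nu,t}(\sigma_1))=u_{\nu,t}(\sigma_s)$ for all $\nu,t$. Apply $\phi_1\otimes\dots\otimes\phi_w$ to \eqref{eq_pure} at $\sigma_1$. We get $\sum_\nu\kappa_\nu\bigotimes_su_{\nu,s}(\sigma_s)=0$. Extending the maps $u_{\nu,s}$ linearly, we conclude that
\begin{equation}\label{eq_polarised}
\sum_\nu\kappa_\nu\,(u_{\nu,1}\otimes\dots\otimes u_{\nu,w})(c)=0\qquad\text{for all }c\in K[S]^{\otimes w}.
\end{equation}

For each $s$ choose a path from $x$ to $g_sx$. For $0\le i\le w$ let $c_i^s\in K[S]$ be the sum of the differences $[y']-[y]$ over the steps $y\to y'$ of this path that change the $i$th coordinate. The coefficients of $c_i^s$ sum to zero, and
\begin{equation}\label{eq_chains}
d_ic_i^s=0,\qquad c_0^s+\dots+c_w^s=[g_sx]-[x]=0.
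\end{equation}
Every point $y$ of the path has $\bar y_0=1$, so $a_s([y])=a(y_s)-a(y_{s-1})$. The total change of $a(y_i)$ along the path is $a(g_sx_i)-a(x_i)=\pi(g_s)$. Thus
\begin{equation}\label{eq_values}
a_s(c_i^s)=(\delta_{i,s}-\delta_{i,s-1})\,\pi(g_s).
\end{equation}
We substitute into \eqref{eq_polarised} the element
$$c=\sum_{\theta}{\rm sgn}(\theta)\;c^1_{\theta(1)}\otimes\dots\otimes c^w_{\theta(w)},$$
where $\theta$ runs over the permutations of $\{1,\dots,w\}$. Consider the four parts of \eqref{eq_identity} in turn.

By \eqref{eq_values}, the part $\xi(\sigma)$ contributes $\pi(g_1)\otimes\dots\otimes\pi(g_w)$, since only the identity permutation has $\theta(s)\in\{s-1,s\}$ for all $s$.

In a term of $\xi(hd_i\sigma)$ all the maps $u_{\nu,s}$ factor through $d_i$. Let $\epsilon_1,\dots,\epsilon_w$ be the standard basis of $K^w$ and put $\epsilon_0=-\epsilon_1-\dots-\epsilon_w$. By \eqref{eq_chains}, the linear map $K^w\to A$ given by $\epsilon_j\mapsto u_{\nu,s}(c_j^s)$ kills $\epsilon_i$ for every $s$. The tensor $\sum_\theta{\rm sgn}(\theta)\,\epsilon_{\theta(1)}\otimes\dots\otimes\epsilon_{\theta(w)}$ has zero image in $(K^w/K\epsilon_i)^{\otimes w}$, because $\dim K^w/K\epsilon_i<w$. So these terms contribute zero.

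In $\xi(\rho\sigma)$ all the maps are constant on $S$. Constant maps vanish on every $c_i^s$, so this part contributes zero as well.

Finally, in each expression \eqref{eq_boundary} the elements $b$ and $e_s$ are constant on $S$. So it contributes $b\eta-\eta$, where $\eta=(v_1\otimes\dots\otimes v_w)(c)$. This vanishes in the coinvariants, and the proposition follows.
\end{proof}

\section{Mod-$p$ homology of completions and the growth of ranks}\label{sec_modp}

In this section $K=\ZZ/p$. The group $\Gamma$ is either a finitely generated pro-$p$ group, or $\hat G_\ZZ$ for a finitely generated group $G$. We put $P=\Gamma$ in the first case and $P=\hat G_{\ZZ/p}$ in the second. In both cases $\Gamma$ is a topologically finitely generated Polish group, and $\Gamma=\varprojlim\Gamma/\Gamma_i$ for a central series $\Gamma=\Gamma_1\supseteq\Gamma_2\supseteq\dots$ of open subgroups with finitely generated factors.

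\subsection{Almost invariant measures}

If $\Gamma$ is compact, the Haar measure satisfies the next lemma. In general we use F\o lner sets. The norm is that of total variation.

\begin{Lemma}\label{lemma_measure}
Let $F_m\subseteq\Gamma_{k(m)}$ be finite sets, where $k(m)\to\infty$, and let $\varepsilon_m>0$. There is a Borel probability measure $\mu$ on $\Gamma$ such that $\|g\mu-\mu\|\le\varepsilon_m$ for all $m$ and all $g\in F_m$.
\end{Lemma}
\begin{proof}
We construct compatible finitely supported measures $\mu_i$ on $\Gamma/\Gamma_i$, starting from the trivial group. Given $\mu_i$, choose a section $\ell$ of $\Gamma/\Gamma_{i+1}\to\Gamma/\Gamma_i$. Put $\mu_{i+1}=\sum_x\mu_i(x)\,\ell(x)\nu$, where $\nu$ is the uniform measure on a finite subset of $\Gamma_i/\Gamma_{i+1}$. Write $g\ell(x)=\ell(gx)z(g,x)$. Then
$$\|g\mu_{i+1}-\mu_{i+1}\|\le\|g\mu_i-\mu_i\|+\max_{x\in{\rm supp}\,\mu_i}\|z(g,x)\nu-\nu\|.$$
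If $g\in F_m$ and $k(m)>i$, then $z(g,x)=1$. Only finitely many other $m$ remain, and $\Gamma_i/\Gamma_{i+1}$ is abelian. So we can choose $\nu$ such that the last term is at most $2^{-i}\varepsilon_m$ for all $m$ and all $g\in F_m$. The inverse limit $\mu$ satisfies $\|g\mu-\mu\|=\sup_i\|g\mu_i-\mu_i\|\le\varepsilon_m$.
\end{proof}

\begin{Proposition}\label{prop_subspace}
Assume that $H_j(\Gamma,\ZZ/p)$ is countable for $j\le w$. There is a constant $C$ with the following property. Let $\pi:\Gamma\epi E$ be a continuous epimorphism onto a finite $p$-group, and let $A$ be an elementary abelian normal subgroup with $|E:A|\le p^m$, where $m\ge1$. Then $A$ has a subspace $A'$ of codimension at most $Cm$ such that $A'^{\otimes w}$ has zero image in $(A^{\otimes w})_E$.
\end{Proposition}
\begin{proof}
Since $\Gamma$ is topologically finitely generated, for a given $m$ only finitely many kernels of $\pi$ occur. In particular, it suffices to treat large $m$.

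Let $k(m)$ be the largest $k\le m$ such that $\Gamma/\Gamma_k$ has Pr\"ufer rank at most $m$. Then $k(m)\to\infty$. Choose a finite set $F_m\subseteq\Gamma_{k(m)}$ with $\pi(F_m)=\pi(\Gamma_{k(m)})$ for all $\pi$ that occur for this $m$. Apply Lemma \ref{lemma_measure} with $\varepsilon_m=p^{-m^2}$, and let $\lambda=\mu^{w+1}$ be the product measure on $\Gamma^{w+1}$. Fix a type whose preimage in $\Gamma^{w+1}$ has positive measure. None of these choices depends on $\pi$ or $A$.

Now fix $\pi$ and $A$. By \eqref{eq_colours} there is a colour class $S$ with $\lambda(\tilde S)\ge p^{-c_3m}$, where $c_3$ does not depend on $\pi$, $A$, $m$. Consider the pairs $(x,y)\in\Gamma^{w+1}\times\Gamma^{w+1}$ such that $\tilde S$ contains all $2^{w+1}$ points obtained by taking each coordinate from $x$ or from $y$. Applying the Cauchy--Schwarz inequality once in each coordinate, we see that these pairs have measure at least $\lambda(\tilde S)^{2^{w+1}}$. For such a pair $x\sim y$. By Fubini's theorem there are $x\in\tilde S$ and a measurable set $Y$ of points equivalent to $x$ with
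$$\lambda(Y)\ge\delta:=p^{-2^{w+1}c_3m}.$$

Put $A'=\pi(\Hol(x))$. By Proposition \ref{prop_polarisation} it remains to bound its codimension. The subspace $A''=A\cap\pi(\Gamma_{k(m)})$ has codimension at most $m$, because $A/A''$ is a subquotient of $\Gamma/\Gamma_{k(m)}$. Choose $g_1,\dots,g_r\in F_m$ whose images represent the cosets of $A'\cap A''$ in $A''$. If $g_iY$ meets $g_jY$, then $g_j^{-1}g_i\in\Hol(x)$, and so $i=j$. For large $m$,
$$\lambda(g_iY)\ge\delta-(w+1)p^{-m^2}\ge\delta/2.$$
Hence $r\le2/\delta$, and the codimension of $A'$ is at most $m+\log_p(2/\delta)$.
\end{proof}

\subsection{Ranks of open subgroups}

For a pro-$p$ group $U$ let $\Phi(U)$ be its Frattini subgroup, and put $d(U)=\dim U/\Phi(U)$.

\begin{Theorem}\label{theorem_growth}
Let $n\geq1$, and assume that $H_j(\Gamma,\ZZ/p)$ is countable for $j\le n$. There is a constant $C$ such that every open normal subgroup $U$ of $P$ satisfies
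$$d(U)\le|P:U|^{1/n}\bigl(2+\log_p|P:U|\bigr)^C.$$
\end{Theorem}
\begin{proof}
We prove the following statement by induction on $w\le n$. There is a constant $C_w$ such that, if $E$ and $A$ are as in Proposition \ref{prop_subspace} and $A_1,\dots,A_w$ are submodules of $A$ with $|E:A_s|\le p^m$ and $m\ge2$, then
\begin{equation}\label{eq_polylog}
\dim(A_1\otimes\dots\otimes A_w)_E\le m^{C_w}.
\end{equation}
For $w=0$ the left side is $1$. Let $w\ge1$. The intersection $\bigcap A_s$ is an elementary abelian normal subgroup of index at most $p^{wm}$. Apply Proposition \ref{prop_subspace} and then Lemma \ref{lemma_invariant} to it. We obtain a submodule $A_0\subseteq\bigcap A_s$ such that $A_0^{\otimes w}$ has zero image in $(A_1\otimes\dots\otimes A_w)_E$ and $|E:A_0|\le p^{m'}$. Here $m'=m^{C'}$, and $C'\ge1$ depends only on $\Gamma$ and $w$. By Lemma \ref{lemma_filtration} and the inductive hypothesis, the left side of \eqref{eq_polylog} is at most $w\,(m')^{1+C_{w-1}}$. This proves \eqref{eq_polylog}.

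Now take $E=P/\Phi(U)$, which is a continuous quotient of $\Gamma$, and $A=U/\Phi(U)$. Then $A^{\otimes n}$ is a module over the finite $p$-group $P/U$. By Nakayama's lemma it is generated by $\dim(A^{\otimes n})_E$ elements. Therefore
$$d(U)^n\le|P:U|\cdot\dim(A^{\otimes n})_E\le|P:U|\,\bigl(2+\log_p|P:U|\bigr)^{C_n}.\qedhere$$
\end{proof}

If $U$ is a normal subgroup of $p$-power index in $G$, then its closure $\bar U$ in $\hat G_{\ZZ/p}$ has the same index, and $d(\bar U)=\dim H_1(U,\ZZ/p)$. This gives the inequality in Theorem A.

\section{$R$-completions}\label{sec_completions}

In this section $G$ is finitely generated. The Polish group $\hat G_\QQ$ is the exponential of a pronilpotent Lie algebra over $\QQ$. By its closed normal subgroups we mean the exponentials of closed ideals. Such a subgroup $N$ is called finitely generated if $N/\overline{[N,N]}$ is finite dimensional.

\subsection{Normal subgroups with quotients of finite rank}

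\begin{Lemma}\label{lemma_rational}
Let $\Gamma=\hat G_\QQ$, and assume that $H_j(\Gamma,\QQ)$ is countable for $j\le n$. Let $N$ be a closed normal subgroup with finite dimensional quotient. Put $E=\Gamma/\overline{[N,N]}$ and $V=N/\overline{[N,N]}$. Then $(A_1\otimes\dots\otimes A_w)_E$ is finite dimensional for all $w\le n$ and all open submodules $A_1,\dots,A_w$ of $V$.
\end{Lemma}
\begin{proof}
We use induction on $w$, the case $w=0$ being trivial. Let $w\geq 1$. The subgroup $A=\bigcap A_s$ is open in $E$, so Section \ref{sec_countable} applies to $\pi:\Gamma\epi E$ and $A$. There are countably many colours, so some $\tilde S$ is not meagre. It has the Baire property. Hence it is comeagre in a product $O=\Gamma_ix_0\times\dots\times\Gamma_ix_w$, where $\Gamma_i={\rm Ker}(\Gamma\to G_i)$.

Let $g_1,\dots,g_w\in\Gamma_i$. The maps
$$y\longmapsto(g_sy_0,\dots,g_sy_j,y_{j+1},\dots,y_w),\qquad 1\le s\le w,\quad -1\le j\le w,$$
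are homeomorphisms of $O$. By Baire's theorem some $y\in O$ is sent into $\tilde S$ by all of them. Then $g_1,\dots,g_w\in\Hol(y)$.

It follows that $A_0=\pi(\Gamma_i)$ is an open submodule of $A$. By Proposition \ref{prop_polarisation}, $A_0^{\otimes w}$ has zero image in $(A^{\otimes w})_E$. Now apply Lemma \ref{lemma_filtration} and the inductive hypothesis.
\end{proof}

\begin{Proposition}\label{prop_normal}
Let $N$ be a closed normal subgroup of $\hat G_K$ such that $Q=\hat G_K/N$ has finite rank and dimension $d$. If $H_j(\hat G_R,K)$ is countable for $j\le d+1$, then $N$ is topologically finitely generated.
\end{Proposition}
\begin{proof}
We may assume that $d\ge1$. Let $V$ be $N/\Phi(N)$ if $K=\ZZ/p$, and $N/\overline{[N,N]}$ if $K=\QQ$. Suppose that $V$ is infinite dimensional. It is an inverse limit of finite dimensional nilpotent $Q$-modules, so it has a continuous quotient $V_r$ of each finite dimension $r$.

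Let $K=\ZZ/p$. Choose an open normal uniform subgroup $Q_0$ of $Q$ and put $Q_e=Q_0^{p^e}$. Then $|Q_0:Q_e|=p^{de}$, and $Q_e$ is uniform and has a presentation with $d$ generators and $\binom d2$ relations \cite[Ch.~4]{DDMS}. Since $q^{p^e}-1=(q-1)^{p^e}$, the group $Q_e$ acts trivially on $V_{p^e}$. Let $U_e$ be the preimage of $Q_e$ in $\hat G_{\ZZ/p}$. The five-term sequence in continuous homology gives $d(U_e)\ge p^e-\binom d2$. But Theorem \ref{theorem_growth} with $n=d+1$ gives $d(U_e)=O(p^{ed/(d+1)}e^C)$. This is a contradiction.

Let $K=\QQ$ and $w=d+1$. By Lemma \ref{lemma_rational}, the number $D=\dim(V^{\otimes w})_Q$ is finite. Let $\Omega$ be the enveloping algebra of the Lie algebra of $Q$, and $\mathfrak m$ its augmentation ideal. The $\Omega$-module $V_r^{\otimes w}$ is killed by $\mathfrak m^{wr}$ and is generated by $D$ elements. By the Poincar\'e--Birkhoff--Witt theorem, $\dim\Omega/\mathfrak m^{wr}\le(wr)^d$. Hence $r^{d+1}\le D(wr)^d$ for all $r$, which is again a contradiction.
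\end{proof}

\subsection{Completions of solvable groups}

\begin{proof}[Proof of Theorem B]
$(1)\Rightarrow(2)$. The dual of $H_n(\hat G_R,K)$ is the countable space $\varinjlim H^n(G_i,K)$. So $H_n(\hat G_R,K)$ is finite dimensional.

$(2)\Rightarrow(3)$. The closed derived series $\hat G_K=N_0\supseteq N_1\supseteq\dots$ reaches the trivial group. If $\hat G_K/N_i$ has finite rank, then $N_i$ is finitely generated by Proposition \ref{prop_normal}. Then $N_i/N_{i+1}$ and $\hat G_K/N_{i+1}$ have finite rank. We conclude by induction.

$(3)\Rightarrow(1)$. For $R=\QQ$ the tower $G_i$ stabilises. A solvable pro-$p$ group of finite rank is poly-$\ZZ_p$-by-finite. By Mislin's theorem \cite[Th.~2.10]{FKRS}, its continuous and abstract cohomology with coefficients in $\ZZ/p$ agree. This settles the case $R=\ZZ/p$.

Let $R=\ZZ$. The pro-$p$ completion of $G_i$ is a quotient of $\hat G_{\ZZ/p}$, and its dimension is the Hirsch length of $G_i$. So there is $m$ such that $T_i={\rm Ker}(G_i\to G_m)$ is finite for all $i\ge m$. Write $T=\varprojlim T_i=T_{(p)}\times T'$, where $T_{(p)}$ is a pro-$p$ group and $T'$ has order prime to $p$.

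The Sylow $p$-subgroup of $T_i$ embeds in the pro-$p$ completion of $G_i$. So $T_{(p)}$ is solvable of finite rank, and Mislin's theorem applies to it. The group $T'$ has a finite normal series with uniquely $p$-divisible abelian factors, so it is acyclic over $\ZZ/p$. Hence $\varinjlim H^*(T_i,\ZZ/p)\cong H^*(T,\ZZ/p)$.

The nilpotent group $G_m$ is of type $FP_\infty$, so its cohomology commutes with direct limits. Thus the direct limit of the Lyndon--Hochschild--Serre spectral sequences of $G_i\epi G_m$ maps isomorphically, on the second page, to that of $\hat G_\ZZ\epi G_m$. This proves (1).

Finally, assume (1); we argue as in \cite{Ivanov}. A class in $H^2(G_i,K)=H^2(G/\gamma_i^RG,K)$ that vanishes on $G$ is the transgression of a $G$-invariant homomorphism $\gamma_i^RG\to K$. Such a homomorphism kills $\gamma_{i+1}^RG$, so the class vanishes on $G_{i+1}$. Hence $H^2(\hat G_R,K)\to H^2(G,K)$ is injective, and by duality \eqref{eq_map} is onto for $n=2$. Condition (3) does not involve $R$, so we may take $R=K$ and conclude that $G$ is $HK$-good.
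\end{proof}

\section{Examples}\label{sec_examples}

We write $\hat R$ for $\ZZ$, $\ZZ_p$, $\QQ$ when $R$ is $\ZZ$, $\ZZ/p$, $\QQ$ respectively.

\subsection{Metabelian groups with finite homology in low degrees}

Put $f_1=1+x$ and $f_{i+1}=1+xf_1\cdots f_i$. Over every field these polynomials are nonconstant and pairwise coprime. Consider the finitely generated group of Baumslag type
$$G=M\rtimes\ZZ^n,\qquad M=\ZZ[x,f_1^{-1},\dots,f_n^{-1}],$$
where the $i$th generator of $\ZZ^n$ acts as multiplication by $f_i$. The augmentation ideal of $\ZZ^n$ generates the ideal $xM$, and $\hat G_R=\hat R[[x]]\rtimes\hat R^n$ (see \cite[Prop.~4.7, 4.12]{IM16}).

\begin{Proposition}\label{prop_sharp}
For $j\le n$ the space $H_j(\hat G_R,K)$ is finite dimensional. For every $e$ there is a normal subgroup $U$ of $G$ with $|G:U|=p^{en}$ and $\dim H_1(U,\ZZ/p)\ge p^e$.
\end{Proposition}
\begin{proof}
The subgroup $U=M\rtimes p^e\ZZ^n$ maps onto $M/(p,x^{p^e})$, which has dimension $p^e$. This proves the second statement.

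For the first, note that $H_j(\hat R[[x]],K)=\Lambda^jK[[x]]$. The group $\hat R^n/\ZZ^n$ is divisible without $p$-torsion if $K=\ZZ/p$, and is torsion if $K=\QQ$. So its homology with finite dimensional coefficients is finite dimensional. By two spectral sequences, it suffices to show that $H_*(\ZZ^n,\Lambda^jK[[x]])$ is finite dimensional for $1\le j\le n$.

Let $\mathcal S\subseteq K[x_1,\dots,x_j]$ be the ring of symmetric polynomials. It acts on $\Lambda^jF$ for every $K[x]$-module $F$. If $F$ is free of finite rank, then $\Lambda^jF$ is free over $\mathcal S$. Indeed, it is a direct sum of free modules of rank one over rings of partially symmetric polynomials. Passing to a directed union, we see that $\Lambda^jK[[x]]$ is flat over $\mathcal S$. The $i$th generator of $\ZZ^n$ acts as $\varphi_i=f_i(x_1)\cdots f_i(x_j)$. Therefore
$$H_*(\ZZ^n,\Lambda^jK[[x]])=L\otimes_{\mathcal S}\Lambda^jK[[x]],$$
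where $L$ is the Koszul homology of $\varphi_1-1,\dots,\varphi_n-1$ on $\mathcal S$.

The equations $\varphi_1=\dots=\varphi_n=1$ have finitely many solutions over the algebraic closure of $K$. Otherwise they hold on a curve, and some $x_s$ has a pole at some place of this curve. For each $i$ the equation $\varphi_i=1$ then forces some coordinate to specialise to a root of $f_i$ at this place. These $n$ coordinates are distinct from each other and from $x_s$, which contradicts $j\le n$.

Let $J=(\varphi_1-1,\dots,\varphi_n-1)\subseteq\mathcal S$. It has finite codimension and kills $L$, so $L$ is finite dimensional. Moreover, $JK[x_1,\dots,x_j]$ contains $g(x_1),\dots,g(x_j)$ for some nonzero polynomial $g$. Thus $(\mathcal S/J)\otimes_{\mathcal S}\Lambda^jK[[x]]$ is a quotient of the finite dimensional space $(K[[x]]/g)^{\otimes j}$. The assertion follows.
\end{proof}

\begin{Remark}
This completes the proof of Theorem A. It also shows that $d+1$ cannot be replaced by $d$ in Proposition \ref{prop_normal}, for any of the three pairs $(R,K)$.
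\end{Remark}

\subsection{A polycyclic group}

\begin{Proposition}\label{prop_three}
There is a polycyclic group $G$ such that, for all three pairs $(R,K)$, the map $H_3(G,K)\to H_3(\hat G_R,K)$ is zero and its target is $K$.
\end{Proposition}
\begin{proof}
Take $a\in{\rm SL}_2(\ZZ)$ of trace $1$, and let $\langle\ ,\ \rangle$ be the determinant form on $\ZZ^2$. Let $t$ act on $M=\ZZ^2\oplus\ZZ^2$ by $t(u,v)=(au+av,av)$. Then $t-1$ is invertible. Consider the alternating forms on $M$ whose values at $(u,v),(u',v')$ are
$$\beta_0=\langle v,v'\rangle,\qquad\psi=\langle u,av'\rangle-\langle u',av\rangle.$$
The form $\beta_0$ is invariant, and $t^*\psi-\psi=\beta_0$ because $a+a^{-1}=1$.

Put $H=M\rtimes\langle t\rangle$, and let $\chi\in H^1(H,\ZZ)$ be dual to $t$. By the Wang sequence, $\beta_0$ extends to a class $\beta\in H^2(H,\ZZ)$, and $\chi\beta=0$ because $\beta_0$ lies in the image of $t^*-1$.

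Let $y_1,y_2$ be a basis of $H^1(\ZZ^2,\ZZ)$. Let $G$ be the central extension of $H\times\ZZ^2$ by $\ZZ$ with class $\beta+y_1y_2$, and let $\tilde M$ be the preimage of $M$ in $G$. Since $\beta_0$ takes the value $1$ and $t-1$ is invertible, $[\tilde M,G]=\tilde M$. Also $G/\tilde M=\ZZ^3$. Hence $\hat G_R=\hat R^3$. The space $H^3(\hat R^3,K)$ is spanned by $\chi y_1y_2$, and on $G$ this class equals $-\chi\beta=0$.
\end{proof}

\end{document}
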